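\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{table}{section}

\begin{document}
\title{Universality of Moishezon Calabi--Yau threefolds with $h^{1,2}\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi--Yau threefold, flop, field of moduli, absolute Galois group}
\subjclass[2020]{Primary: 14J32, Secondary: 14E05, 11G35}

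\begin{abstract}
We prove that the absolute Galois group of $\QQ$ acts faithfully on the
isomorphism classes of rigid simply connected Moishezon Calabi--Yau
threefolds. We also prove that every curve over $\Qb$ is birational to
the moduli curve of a Moishezon Calabi--Yau threefold with $h^{1,2}=1$.
All the examples are obtained by flops from one rigid fiber product of
rational elliptic surfaces and from one pencil of such products.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth proper algebraic space of dimension three over
$\CC$, or equivalently a Moishezon threefold. We call $X$ a
\emph{Calabi--Yau threefold} if it is simply connected and has trivial
canonical bundle. Non-projective examples arise as small resolutions of
nodal threefolds, and they have long been studied together with the
projective ones (\cite{Sch,Meyer,CvS}). The tangent space to the
deformations of $X$ has dimension $h^{1,2}(X)$. For a rigid threefold,
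that is one with $h^{1,2}=0$, the first arithmetic invariant is the
field of moduli. For a one-parameter family it is the moduli curve.

In the classical examples both invariants are very simple. Cynk and
Kocel-Cynk classified the arrangements of eight planes that give double
octics with $h^{1,2}\le1$ (\cite{CK}, extended to all Hodge numbers in
\cite{CK2}). Their rigid arrangements are defined over $\QQ$,
$\QQ(\sqrt{-3})$ or $\QQ(\sqrt5)$, and all their families have a
rational parameter.

Other moduli problems are known to be universal. By Belyi's theorem
\cite{Belyi}, $\Gal(\Qb/\QQ)$ acts faithfully on the covers of $\PP^1$
branched at three points. Diaz, Donagi and Harbater \cite{DDH} realized
every curve over $\Qb$ as a Hurwitz space. Easton and Vakil \cite{EV},
and Bauer, Catanese and Grunewald \cite{BCG}, proved that the Galois
action on the components of the moduli space of surfaces of general
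type is faithful. These constructions use branched covers that make the
canonical class positive, so they do not give Calabi--Yau threefolds.

Our aim is to prove that universality holds for Calabi--Yau threefolds,
already in the range $h^{1,2}\le1$. Every number field is contained in
the field of moduli of a rigid Calabi--Yau threefold
(Theorem~\ref{thm:rigid}). Every curve over $\Qb$ is birational to the
moduli curve of a Calabi--Yau threefold (Theorem~\ref{thm:curves}).
The examples are in general not projective, and we prove nothing of
this kind for projective threefolds. If projective Calabi--Yau
threefolds form finitely many families, as Yau conjectured, then both
theorems are false for them.

The method rests on the following observation. Flopping a curve blows
up every surface transversal to it, and this can make a curve on that
surface floppable. Flops can therefore be propagated along chains of
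rational curves. We arrange the chains so that they compute the values
of a given polynomial, and so that the last flop selects one of its
roots. Flops of non-extremal curves were used by Oguiso \cite{Og} to
obtain infinitely many topological types of Moishezon Calabi--Yau
threefolds. The idea of encoding arithmetic by incidences of lines is
due to von Staudt, and was applied to moduli spaces by Mn\"ev \cite{Mn}
and Vakil \cite{Va}.

\section{Fiber products}

Throughout the paper $\lambda\in\CC$ is either $-1$ or transcendental,
and $k=\QQ(\lambda)$. Put $(a_0,a_1,a_2)=(0,1,\lambda)$, with indices
in $\ZZ/3$, and $f(u)=u(u-1)(u-\lambda)$. Let $u,v$ be affine
coordinates on $\PP^2$. Blowing up the nine \emph{base points}
$(a_i,a_j)$ we get a rational elliptic surface
\[t=\frac{f(u)}{f(v)}:S\longrightarrow\PP^1 .\]
The exceptional curves $E_{ij}$ are disjoint sections. The fibers over
$0$ and $\infty$ have type $IV$. They consist of the lines
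$V_i=\{u=a_i\}$ and $H_j=\{v=a_j\}$ respectively. We use the same
symbol for a line and its strict transform in $S$. The section $E_{ij}$
meets $V_i$ and $H_j$.

Let $\rho$ be the ratio of the two critical values of $f$. The other
singular fibers are nodal and lie over $1,\rho,\rho^{-1}$. If
$\lambda=-1$, then $\rho=-1$ and there are two fibers $I_2$, containing
the lines $u=\pm v$. As $\lambda$ tends to $0$, exactly one critical
value tends to $0$, so $\rho$ is a non-constant algebraic function of
$\lambda$. For transcendental $\lambda$ the nodal fibers are therefore
$I_2,I_1,I_1$. The Mordell--Weil rank $r$ of $S$ over $\CC$ is $2$ in
the first case and $3$ in the second.

Following Schoen \cite{Sch}, consider the fiber product
$S\times_{\PP^1}S$. It is an anticanonical divisor in $S\times S$, and
it is singular exactly at the pairs of critical points of $t$. Over $0$
and $\infty$ these are ordinary triple points, and elsewhere they are
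nodes. Blow up the two triple points, then the surface (line)$\times$(line)
in each fiber $I_2\times I_2$, and then the strict transform of the
diagonal. The result is a projective crepant resolution $X=X(\lambda)$,
defined over $k$. It is an isomorphism over the smooth locus of the
fiber product, and all the curves used below lie in that locus.

For a section $s$ and a subvariety $Z\subset S$ we write
\[(s,Z)=\{(s(t(p)),p):p\in Z\},\qquad (Z,s)=\{(p,s(t(p))):p\in Z\}.\]
These are copies of $Z$ in $X$. We call $(s,Z)$ a \emph{lift} of $Z$.

\begin{prop}\label{prop:X}
The variety $X$ is a Calabi--Yau threefold. If $\lambda=-1$, then
$h^{1,2}(X)=0$. If $\lambda$ is transcendental, then $h^{1,2}(X)=1$ and
the period map of the family $X(\lambda)$ is not constant.
\end{prop}

\begin{proof}
The group $\pi_1(X)$ is generated by loops in the section
$(E_{00},E_{00})$ and in the two factors of a smooth fiber. These loops
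lie in the simply connected surfaces $(E_{00},S)$ and $(S,E_{00})$. So
$X$ is simply connected.

The generic fiber of $X\to\PP^1$ is the square of an elliptic curve
without complex multiplication, so its Picard group has rank $2r+3$.
The resolved fibers $IV\times IV$, $I_2\times I_2$, $I_1\times I_1$
have $10,4,1$ components and Euler numbers $24,8,2$. Hence
\[
\begin{array}{lll}
h^{1,1}=7+1+18+6=32,\quad& e=48+16=64\quad&\text{for }\lambda=-1,\\
h^{1,1}=9+1+18+3=31,& e=48+8+4=60\quad&\text{for transcendental }\lambda .
\end{array}
\]
Now use $e=2(h^{1,1}-h^{1,2})$.

A fixed Calabi--Yau threefold has only countably many fibrations over
$\PP^1$, up to automorphisms of the base. The sets
$\{0,\infty,1,\rho,\rho^{-1}\}$ form uncountably many projective
equivalence classes. So the family $X(\lambda)$ is not isotrivial, and
the last assertion follows from the local Torelli theorem.
\end{proof}

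We shall need many sections of $S$ whose intersections we can control.

\begin{lemma}\label{lem:sections}
There are sections $s_{ij}^n$ of $S$ over $k$, for $i,j\in\ZZ/3$ and
$n\in\ZZ$, such that:
\begin{itemize}
\item[(a)] $s_{ij}^n$ meets $V_i$ and $H_j$, and on each of these two
lines different values of $n$ give different points;
\item[(b)] if $t_0\in\PP^1(k)$, $n'\in\ZZ$ and $(i,j)\ne(i',j')$, then
$s_{ij}^n(t_0)=s_{i'j'}^{n'}(t_0)$ for at most one $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $E_{00}$ as the zero section. The smooth points of each fiber form
a group, which over $0$ and $\infty$ is an extension of $\ZZ/3$ by
$\mathbb G_a$. The sections $3E_{01}$ and $3E_{10}$ meet the identity
components of these two fibers. The first is non-zero over $0$ and the
second is non-zero over $\infty$. So one of them, or their sum, has
infinite order in both fibers.

The order of a torsion point of an elliptic curve over $k$ is bounded.
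This is Mazur's theorem \cite{Maz} for $k=\QQ$, and it follows by
specialization for $k=\QQ(\lambda)$. There are only finitely many
singular fibers. Hence our section has a positive multiple $\theta$
such that, for every $t_0\in\PP^1(k)$, the point $\theta(t_0)$ is either
zero or of infinite order. Put $s_{ij}^n=E_{ij}+n\theta$. Then (a) is
clear, and so is (b) when $\theta(t_0)$ has infinite order. When
$\theta(t_0)=0$, (b) holds because $E_{ij}\cap E_{i'j'}=\emptyset$.
\end{proof}

\section{Flops}

A \emph{$(-1,-1)$-curve} in a Calabi--Yau threefold $Y$ is a curve
$C\cong\PP^1$ with normal bundle $N_C\cong\cO(-1)^{\oplus2}$. The
exceptional divisor of the blow-up of $C$ is $\PP(N_C)=C\times C^+$,
where $C^+\cong\PP^1$. By \cite[Cor.~6.11]{Artin} this divisor can be
contracted onto $C^+$. The result is a smooth proper algebraic space
$Y^+$, the \emph{flop} of $Y$ in $C$. No other flops will be used.

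The construction is canonical, so $Y^+$ is defined over any field over
which $Y$ and $C$ are defined. The spaces $Y$ and $Y^+$ are isomorphic
in codimension one and have a common blow-up along rational curves.
Thus $Y^+$ is a Calabi--Yau threefold, with the same polarized Hodge
structure on $H^3$ as $Y$.

A \emph{surface along} a curve $F\subset Y$ will mean a germ of a
smooth analytic surface $D$ containing $F$. We write $(F^2)_D$ for the
degree of $N_{F/D}$.

\begin{lemma}\label{lem:flop}
Let $F\subset Y$ be a smooth rational curve and let $D$ be a surface
along $F$.
\begin{itemize}
\item[(a)] Let $C$ be a $(-1,-1)$-curve which meets $F$ in a single
point $p$ and is transversal to $D$ at $p$. After the flop of $C$, the
strict transform of $D$ is the blow-up of $D$ at $p$, so $(F^2)_D$
drops by one. The strict transform of $F$ meets $C^+$ only at the point
$[T_pF]\in\PP(N_{C,p})=C^+$.
\item[(b)] If $(F^2)_D=-1$, then $F$ is a $(-1,-1)$-curve.
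\item[(c)] If $F$ is a $(-1,-1)$-curve and $(F^2)_D\ne-1$, then the map
$F\to F^+$, $p\mapsto[T_pD/T_pF]$, is not constant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the blow-up of $C$ the strict transform of $D$ is the blow-up of
$D$ at $p$. It meets $C\times C^+$ transversally along
$\{p\}\times C^+$. The contraction to $Y^+$ is injective on it, and the
kernel of its differential is the direction of $C$, which is not
tangent to it. So it embeds in $Y^+$.

(b) Since $K_Y$ is trivial, $\deg N_F=-2$. So $N_F$ is an extension of
$\cO(-1)$ by $\cO(-1)$, and every such extension splits.

(c) The map is constant only if the subbundle
$N_{F/D}\subset\cO(-1)^{\oplus2}$ has degree $-1$.
\end{proof}

\section{Incidence tree}

A line not passing through the origin has an equation $\xi u+\eta v=1$.
Put
\[\kappa=\frac{\lambda}{\lambda-1},\qquad z=\kappa\eta,\qquad
w=\kappa(1-\xi),\]
and denote this line by $L(z,w)$. The number $z$ depends only on the
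point where the line meets $V_0$, and $w$ only on the point where it
meets $H_0$. We use $z$ and $w$ as coordinates on $V_0$ and $H_0$. The
singular points of the two fibers of type $IV$ are $z=0$ and
$w=\kappa$. The line $L(z,w)$ contains the point $(a,b)$ if and only if
$a(\kappa-w)+bz=\kappa$. For the base points this gives
Table~\ref{tab:inc}.

\begin{table}[h]
\[
\def\arraystretch{1.3}
\begin{array}{c|ccc}
 & b=0&b=1&b=\lambda\\\hline
a=0&\text{never}&z=\kappa&z=1/(\lambda-1)\\
a=1&w=0&w=z&w=\lambda z\\
a=\lambda&w=1&z=\lambda(w-1)&w=z+1
\end{array}
\]
\caption{Conditions for $(a,b)\in L(z,w)$}\label{tab:inc}
\end{table}

\begin{defn}
Let $z,w\in\ZZ[\lambda]$ with $z\ne0$ and $w\ne0,1$. The line $L(z,w)$
is \emph{admissible of type} $0$, $1$ or $2$ if $w=z$, $w=z+1$ or
$w=\lambda z$, respectively.
\end{defn}

Neither $\kappa$ nor $1/(\lambda-1)$ lies in $\ZZ[\lambda]$, and the
equation $(\lambda^2-1)z=\lambda$ has no solution there. The table
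therefore gives the following facts.

\begin{itemize}
\item An admissible line contains exactly one base point. It is
$(1,1)$, $(\lambda,\lambda)$ or $(1,\lambda)$, according to the type.
In $S$ the line has self-intersection $0$, and it meets $V_0$ and $H_0$
transversally at smooth points of the fibers.
\item The line $L(1,1)$ contains exactly two base points, $(1,1)$ and
$(\lambda,0)$. In $S$ it has self-intersection $-1$, and it meets
$V_0\cup H_0$ only at the point $z=1$. We assign to it the type $0$.
\item Distinct lines of the same type are disjoint in $S$. Lines of
different types meet in at most one point, which is $k$-rational.
\end{itemize}

The next lemma joins prescribed points of $V_0$ by admissible lines,
essentially by Horner's rule.

\begin{lemma}\label{lem:tree}
Let $q_0,\dots,q_m\in k$ be distinct. There exist $c,M\in k^*$ and a
finite tree with the following properties.
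\begin{itemize}
\item[(a)] Its vertices are distinct points of $V_0\cup H_0$, and the
point $z=1$ is one of them (the \emph{root}). Each edge is an
admissible line, joining its point on $V_0$ to its point on $H_0$.
\item[(b)] The points $z_i=c+Mq_i$ of $V_0$ are leaves other than the
root. The lines $L(z_i,z_i+1)$ are admissible, and their points on
$H_0$ are not vertices.
\item[(c)] The vertices have labels $\ell(b)\in\ZZ/3$ such that
$\ell(z_i)=0$ for all $i$, and $\ell(b')-\ell(b)=\varepsilon$ for every
edge of type $\varepsilon$ joining $b\in V_0$ to $b'\in H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $M_0\in k^*$ with $M_0q_i\in6\ZZ[\lambda]$ for all $i$. We shall
choose $c_0\ne0$ and put
\[p_i=c_0+M_0q_i,\qquad c=\lambda c_0,\qquad M=\lambda M_0,\]
so that $z_i=\lambda p_i$. We also define a finite set
$W\subset\ZZ[\lambda]\setminus\{0\}$ containing $1$, in which every
$p\ne1$ has a \emph{parent} $p^-\in W$, equal to $p-1$ or to
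$p/\lambda$.

If $\lambda=-1$, let $c_0$ be a positive even integer so large that all
$p_i$ are positive. Put
$W=\{1,2,\dots,\max p_i\}\cup\{z_0,\dots,z_m\}$. The parent of $p>1$ is
$p-1$, and the parent of $z_i=-p_i$ is $p_i$. The numbers $z_i$ are
even, so the odd negative numbers $z_i+1$ are not in $W\cup\{0\}$.

If $\lambda$ is transcendental, let $c_0=N(1+\lambda+\dots+\lambda^h)$,
where $N$ and $h$ are so large that all $p_i$ have degree $h$ and
positive coefficients. For a polynomial $p\ne0,1$ with non-negative
coefficients, put $p^-=p-1$ if its constant term is positive, and
$p^-=p/\lambda$ otherwise. Let $W$ consist of the $z_i$ and all their
ancestors. The only elements of $W$ of degree $h+1$ are the $z_i$, and
these have constant term zero. So again $z_i+1\notin W\cup\{0\}$.

In both cases take as vertices the points $z=p$ for $p\in W$ and the
points $w=p$ for $p\in W\setminus\{1\}$. Take as edges the lines
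$L(p^-,p)$ and $L(p,p)$ for $p\in W\setminus\{1\}$. This is a tree
satisfying (a) and (b).

On a tree the condition on edges in (c) determines the labels up to a
common constant. The paths from the root to the $z_i$ all contain the
same number of edges of type $2$. The number of edges of type $1$ is
$p_i-1$ in the first case, and the sum of the coefficients of $p_i$
minus one in the second. These numbers are congruent modulo $3$. So all
the $z_i$ have the same label, which we take to be $0$.
\end{proof}

\section{Construction}

Let $P\in k[x]$ be irreducible of degree $d\ge2$.

\begin{prop}\label{prop:main}
There is a Calabi--Yau threefold $X'$, obtained from $X$ by finitely
many flops defined over $k$, which contains distinct $(-1,-1)$-curves
$\Psi_\beta$ indexed by the roots $\beta$ of $P$. The curve
$\Psi_\beta$ is defined over $k(\beta)$, and
$\Psi_\beta^\sigma=\Psi_{\sigma\beta}$ for $\sigma\in\Aut(\CC/k)$.
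\end{prop}

\begin{proof}
\emph{Step 1: the curves.} On the line $V_0$ of the first factor of
$S\times_{\PP^1}S$ we use the coordinate $x=v$. The singular point of
the fiber is $x=\infty$. On the line $V_1$ of the second factor we use
the coordinate $y$ obtained from $z$ by projection from
$(\lambda,\lambda)$. Thus $L(z,z+1)$ meets $V_1$ at $y=z$. The singular
point of the fiber is $y=0$, and $y=\infty$ is the point
$V_1\cap E_{11}$.

By Lemma~\ref{lem:sections}(a) we can choose $n_0,\dots,n_{2d}$ so that
the sections $s_{01}^{n_i}$ meet $V_0$ at points $x_i\in k$ with
distinct values $P(x_i)$. Apply Lemma~\ref{lem:tree} to the numbers
$q_i=1/P(x_i)$, and consider the following smooth rational curves in
$X$.

\begin{itemize}
\item The lift $R=(s_{ii}^{n},L(1,1))$, where $i$ is the label of the
root.
\item For each vertex $b$, the curve $F_b=V_{\ell(b)}\times\{b\}$ if
$b\in V_0$, and $F_b=H_{\ell(b)}\times\{b\}$ if $b\in H_0$.
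\item For each edge $L$, the lift $C_L=(s_{ij}^{n(L)},L)$, where $i$
and $j$ are the labels of its ends on $V_0$ and $H_0$.
\item The lifts $T_i=(s_{01}^{n_i},L(z_i,z_i+1))$, for $0\le i\le 2d$.
\item The graph $\Gamma\subset V_0\times V_1$ of the function
$y=c+M/P(x)$. Since $c\ne0$, it avoids the singular point $(\infty,0)$
of the fiber product.
\item For each root $\beta$, the curve
$\Psi_\beta=(\Lambda_\beta,E_{11})$, where $\Lambda_\beta$ is the line
joining $(1,1)$ to $(0,\beta)$.
\end{itemize}

The integers $n$ and $n(L)$ will be chosen in Step 3. The curve
$\Lambda_\beta\subset S$ is a fiber of the projection from $(1,1)$,
which is a $k$-morphism $S\to\PP^1$, over a point that is not
$k$-rational. So it contains no $k$-rational point of $S$, and it has
self-intersection $0$.

Table~\ref{tab:curves} attaches to each curve a surface along it and a
set of \emph{predecessors}. There $s$ denotes the section used for the
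lift in question. If $C$ is a predecessor of $F$, we call $F$ a
\emph{successor} of $C$.

\begin{table}[h]
\small\def\arraystretch{1.3}
\begin{tabular}{c|c|c|l}
curve&surface&self-int.&predecessors\\\hline
$R$&$(s,S)$&$-1$&none\\
$F_b$, $b$ the root&$V_{\ell(b)}\times V_0$&$0$&$R$\\
other $F_b$&$V_{\ell(b)}\times V_0$ or $H_{\ell(b)}\times H_0$&$0$&
 $C_L$, $L$ the edge from $b$ to the root side\\
$C_L$&$(s,S)$&$0$&$F_b$, $b$ the end of $L$ nearer the root\\
$T_i$&$(s,S)$&$0$&$F_{z_i}$\\
$\Gamma$&$V_0\times V_1$&$2d$&$T_0,\dots,T_{2d}$\\
$\Psi_\beta$&$(S,E_{11})$&$0$&$\Gamma$
\end{tabular}
\medskip
\caption{Curves and their predecessors}\label{tab:curves}
\end{table}

In each row the number of predecessors is the self-intersection plus
one. Moreover, each predecessor meets the curve in a single point and
is transversal there to the surface. Indeed, our lines are transversal
to the fibers of type $IV$, so their lifts are transversal to the
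components of the corresponding fibers of $X$. Sections are transversal
to fibers, so $F_b$ is transversal to $(s,S)$. The curve $T_i$ meets
$V_0\times V_1$ only at $(x_i,z_i)$, which lies on $\Gamma$. Finally,
$\Gamma$ meets $(S,E_{11})$ exactly at the points $(\beta,\infty)$, and
it does so transversally because the roots of $P$ are simple.

\smallskip
\emph{Step 2: other intersections.} Suppose that $n$ and the $n(L)$ are
chosen one after another. We claim that, if finitely many values are
avoided at each choice, then two curves of the list meet only when one
is a predecessor of the other.

The curves $F_b$ are pairwise disjoint. They miss $\Gamma$ and the
$\Psi_\beta$, because $b\notin V_1\cup E_{11}$. A lift can meet $F_b$
only if its line contains $b$. By Lemma~\ref{lem:tree}(a),(b), this
happens only for the predecessor and the successors of $F_b$.

Lifts of distinct lines of the same type are disjoint; in particular
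the $T_i$ are pairwise disjoint. A line of type $\varepsilon$ is always
lifted by a section $s_{ij}^n$ with $j-i=\varepsilon$. So lines of
different types are lifted with different pairs $(i,j)$. Such lines
meet in at most one point, which is $k$-rational. By
Lemma~\ref{lem:sections}(b), at most one value of the integer chosen
later makes their lifts meet.

Each of our lines meets $V_1$ in at most one point, and $\Gamma$ has
finitely many points over it. By Lemma~\ref{lem:sections}(a), $R$ and
$C_L$ miss $\Gamma$ for all but finitely many $n$ and $n(L)$.

The curves $\Psi_\beta$ are pairwise disjoint. A lift meets
$(S,E_{11})$ in at most one point, which is $k$-rational and hence lies
on no $\Psi_\beta$. This proves the claim.

\smallskip
\emph{Step 3: the flops.} Choose $n$ as in Step 2. We now flop all the
curves of the list except the $\Psi_\beta$, each one after its
predecessors. We keep the same symbols for strict transforms. The
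integer $n(L)$ is chosen, subject to Step 2, just before the
predecessor of $C_L$ is flopped. We maintain two properties of the
curves that have not yet been flopped.

\begin{itemize}
\item[(i)] Two of them meet only if one is a predecessor of the other,
and then they meet as in Step 1.
\item[(ii)] Each of them is smooth and has a surface along it, on which
its self-intersection is the initial one minus the number of its
predecessors already flopped.
\end{itemize}

Let $C$ be the next curve to be flopped. By (ii) its self-intersection
is $-1$, so it is a $(-1,-1)$-curve by Lemma~\ref{lem:flop}(b). Among
the remaining curves it meets only its successors. By
Lemma~\ref{lem:flop}(a) the flop preserves (ii). It preserves (i)
unless two successors come to pass through the same point of $C^+$.
When $C=\Gamma$ the process ends and (i) is no longer needed. Otherwise
there can be more than one successor only if $C=F_b$ and $b$ is not one
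of the leaves $z_i$. In this case all successors have the form $C_L$,
with $n(L)$ still to be chosen.

For such an edge $L$, let $G$ be the preimage of $L$ under the second
projection $X\to S$. The map $t|_L$ is \'etale at $b$. So near $F_b$
the surface $G$ is isomorphic to an open subset of $S$, and
$(F_b^2)_G=-2$ in $X$. The predecessor of $F_b$ is a lift of another
line through $b$, so it is transversal to $G$. After its flop we have
$(F_b^2)_G=-3$. By Lemma~\ref{lem:flop}(c), the map
\[\gamma_L:F_b\longrightarrow F_b^+,\qquad p\longmapsto[T_pG/T_pF_b],\]
is not constant. It does not depend on $n(L)$.

The curve $C_L$ lies in $G$ and crosses $F_b$ transversally at a point
$p$. So after the flop of $F_b$ it meets $F_b^+$ at $\gamma_L(p)$. By
Lemma~\ref{lem:sections}(a), different values of $n(L)$ give different
points $p$. Avoiding finitely many further values, we make the
successors meet $F_b^+$ at different points. Then (i) is preserved.

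All the flopped curves are defined over $k$. Let $X'$ be the threefold
obtained after the flop of $\Gamma$. By (ii) and
Lemma~\ref{lem:flop}(b), every $\Psi_\beta$ is a $(-1,-1)$-curve in
$X'$.
\end{proof}

\begin{defn}
For a root $\alpha$ of $P$, let $X_\alpha$ be the flop of $X'$ in
$\Psi_\alpha$.
\end{defn}

The Calabi--Yau threefold $X_\alpha$ is defined over $k(\alpha)$. It
comes with a birational map to $X$, and
$h^{1,2}(X_\alpha)=h^{1,2}(X)$. We have
\begin{equation}\label{eq:conj}
X_\alpha^\sigma=X_{\sigma\alpha}\qquad\text{for }\sigma\in\Aut(\CC/k),
\end{equation}
compatibly with the maps to $X$. If $\beta\ne\alpha$, the map
$X'\dashrightarrow X_\beta$ is a local isomorphism at the generic point
of $\Psi_\alpha$, while $X'\dashrightarrow X_\alpha$ is not. Hence
\begin{equation}\label{eq:marked}
\text{the natural map $X_\alpha\dashrightarrow X_\beta$ is an
isomorphism only if $\alpha=\beta$.}
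\end{equation}

\section{Automorphisms, fields of moduli}

\begin{defn}
Let $F\subset K\subset\CC$ be fields. We call $K$ the \emph{field of
moduli of $Y$ over $F$} if
\[\{\sigma\in\Aut(\CC/F):Y^\sigma\cong Y\}=\Aut(\CC/K).\]
We omit $F$ when $F=\QQ$.
\end{defn}

The threefold $X$ has infinitely many birational automorphisms, so
\eqref{eq:marked} does not yet show that the conjugates of $X_\alpha$
are non-isomorphic. We use the fact that each of these automorphisms
has a bounded number of conjugates. Our convention is
$(Y^\sigma)^\tau=Y^{\tau\sigma}$.

\begin{prop}\label{prop:bound}
There are an integer $\nu$, a finite extension $k_0$ of $k$, and a
finite set $\Sigma\subset k_0$ of conjugates of $\lambda$ under
$\Aut(\CC)$, all independent of $P$, with the following property. If
$\sigma\in\Aut(\CC)$ and $X_\alpha^\sigma\cong X_\alpha$, then
\[\sigma\lambda\in\Sigma\qquad\text{and}\qquad
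[k_0(\alpha,\sigma\alpha):k_0(\alpha)]\le\nu .\]
\end{prop}

\begin{proof}
We have $X^\sigma=X(\sigma\lambda)$. Let $\Sigma$ be the set of those
numbers $\sigma\lambda$ for which $X(\sigma\lambda)$ is connected to
$X$ by flops and isomorphisms. If $\lambda=-1$, then
$\Sigma=\{-1\}$.

Let $\lambda$ be transcendental. The threefolds $X(\lambda')$ with
$\lambda'\in\Sigma$ have the same polarized Hodge structure on $H^3$ as
$X$. An isomorphism between these structures is an integral Hodge class
of fixed self-intersection in $H^3(X)\otimes H^3(X(\lambda'))$. By
Cattani, Deligne and Kaplan \cite{CDK}, the locus where a polarized
variation has an integral Hodge class of a given self-intersection is
algebraic, and the space of these classes is finite over the base. The
isomorphisms form a union of connected components of that space. So the
$\lambda'$ for which an isomorphism exists form a Zariski closed subset
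of the parameter curve. It is finite because the period map is not
constant (Proposition~\ref{prop:X}). Thus $\Sigma$ is finite. It is
stable under $\Aut(\CC/k)$, so its elements are algebraic over $k$.

For $\lambda'\in\Sigma$ the group $\Pic X(\lambda')$ is finitely
generated and its elements are defined over $\bar k$. Choose a finite
extension $k_0\supset k(\Sigma)$ such that $\Aut(\CC/k_0)$ acts
trivially on all these groups. Birational maps between projective
Calabi--Yau threefolds are isomorphisms in codimension one, so they act
on Picard groups. Let $G_0$ be the group of birational self-maps of $X$
acting trivially on $\Pic X$. They preserve an ample class, so they are
automorphisms of a polarized variety. As $H^0(X,T_X)=0$, the group
$G_0$ is finite. Put $\nu=|G_0|$.

Let $\iota:X_\alpha\to X_\alpha^\sigma$ be an isomorphism. Then
$\sigma\lambda\in\Sigma$, and $\iota$ induces a birational map
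$g:X\dashrightarrow X^\sigma$. For $\tau\in\Aut(\CC/k_0(\alpha))$, the
map $g^\tau:X\dashrightarrow X^\sigma$ acts on Picard groups in the
same way as $g$. So $g^\tau\in gG_0$, and the stabilizer of $g$ has
index at most $\nu$ in $\Aut(\CC/k_0(\alpha))$.

Let $\tau$ belong to this stabilizer. Since $\tau$ fixes $\sigma(k)$,
the automorphism $\sigma^{-1}\tau\sigma$ fixes $k$. By \eqref{eq:conj}
we have $X_\alpha^{\tau\sigma}=X_\beta^\sigma$, where
$\beta=\sigma^{-1}\tau\sigma(\alpha)$. The isomorphism
\[\iota^\tau\circ\iota^{-1}:X_\alpha^\sigma\longrightarrow
X_\beta^\sigma\]
induces $g^\tau g^{-1}=\mathrm{id}$ on $X^\sigma$. By
\eqref{eq:marked} we get $\beta=\alpha$, that is, $\tau$ fixes
$\sigma\alpha$. So $\sigma\alpha$ has at most $\nu$ conjugates over
$k_0(\alpha)$.
\end{proof}

\section{Results}

We shall use the fact that, for $n\ge5$, every subgroup of $S_n$ of
index less than $n$ contains $A_n$.

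\subsection{Rigid threefolds}

\begin{theorem}\label{thm:rigid}
For every number field $K$ there is a rigid Calabi--Yau threefold whose
field of moduli is a number field containing $K$. Moreover, there is an
integer $N_0$ such that every number field of degree $n\ge N_0$ whose
normal closure has Galois group $S_n$ is the field of moduli of a rigid
Calabi--Yau threefold.

All these threefolds can be chosen birational to $X(-1)$ and defined
over their fields of moduli.
\end{theorem}

\begin{proof}
Take $\lambda=-1$, so that $k=\QQ$ and every $X_\alpha$ is rigid.
Suppose that an irrational algebraic number $\alpha$ satisfies the
condition
\begin{equation}\label{eq:big}
[k_0(\alpha,\beta):k_0(\alpha)]>\nu\qquad
\text{for every conjugate $\beta\ne\alpha$ over $\QQ$.}
\end{equation}
Then $\QQ(\alpha)$ is the field of moduli of $X_\alpha$, by
\eqref{eq:conj} and Proposition~\ref{prop:bound}.

To prove the first assertion we may assume that $K$ is Galois over
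$\QQ$ and contains $k_0$. Let $\omega_1,\dots,\omega_m$ be a basis of
$K$, fix $n\ge\nu+2$, and put
\[Q(x)=x^n+\sum_{i=0}^{n-1}\Bigl(\sum_{j=1}^m t_{ij}\omega_j\Bigr)x^i .\]
For indeterminates $t_{ij}$, the $mn$ lower coefficients of the $m$
conjugates of $Q$ are algebraically independent. So the product of
these conjugates has Galois group $(S_n)^m$ over $K(t_{ij})$. By
Hilbert's irreducibility theorem \cite[Chs.~12, 13]{FJ} there are
rational values of the $t_{ij}$ for which the product is separable and
has Galois group $(S_n)^m$ over $K$.

Let $\alpha$ be a root of the resulting polynomial $Q$. Every other
conjugate of $\alpha$ over $\QQ$ has degree at least $n-1$ over
$K(\alpha)$, so \eqref{eq:big} holds. The $m$ conjugates of $Q$ are
pairwise coprime. Hence an automorphism of $\CC$ that fixes $\alpha$ is
trivial on $K$, and $K\subset\QQ(\alpha)$.

For the second assertion let $\alpha$ generate the given field, and
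assume $n>\max(4,\nu+1,[k_0:\QQ])$. The Galois group over $k_0$ of the
minimal polynomial of $\alpha$ contains $A_n$, so it is doubly
transitive. Again \eqref{eq:big} holds.
\end{proof}

\subsection{Non-rigid threefolds}

\begin{theorem}\label{thm:curves}
Let $C$ be a smooth irreducible projective curve over $\Qb$. There are
a dense open subset $U\subset C$ and a smooth proper family
$\mathcal X\to U$ of Calabi--Yau threefolds with $h^{1,2}=1$, defined
over $\Qb$, such that:
\begin{itemize}
\item[(a)] the Kodaira--Spencer map is bijective at every point, so the
family is the Kuranishi family of each of its fibers;
\item[(b)] the fibers over the points of $U(\CC)\setminus U(\Qb)$ are
pairwise non-isomorphic.
\end{itemize}
\end{theorem}

Statements (a) and (b) are the precise sense in which $C$ is birational
to the moduli curve. By (b), the family does not come from a curve
covered by $C$ with degree greater than one.

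\begin{proof}
Take $\lambda$ transcendental. Let $B$ be the smooth projective curve
over $\Qb$ with function field $K_0=\Qb k_0$. The elements of $\Sigma$
are non-constant functions on $B$. A general pencil in a very ample
linear system on $C$ gives a simply branched map $\varphi:C\to\PP^1$.
Its monodromy group is $S_n$, where $n=\deg\varphi$. We choose it with
\[n>\max\bigl(4,\ \nu+1,\ [K_0:\Qb(\lambda')]\bigr)
\qquad\text{for all }\lambda'\in\Sigma .\]

Let $\Delta$ be the set of branch points of $\varphi$. After composing
$\varphi$ with an automorphism of $\PP^1$ we may assume the following.
\begin{itemize}
\item[$(*)$] For each $\lambda'\in\Sigma\setminus\{\lambda\}$ there is
a point $q\in B$ at which $\lambda'$ is unramified, such that
$\lambda'(q)\in\Delta$ and $\lambda(q)\notin\Delta$.
\end{itemize}
Indeed, first move one branch point to a general point $\delta$, and
for each $\lambda'$ choose $q$ with $\lambda'(q)=\delta$. Then
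$\lambda'$ is unramified at $q$, and $\lambda(q)\ne\delta$. A general
automorphism fixing $\delta$ moves the other branch points away from
the finitely many values $\lambda(q)$.

Embed $\Qb(C)$ in $\CC$ so that $\varphi$ goes to $\lambda$, and write
$\Qb(C)=\Qb(\lambda,\alpha)$. Then $\alpha$ is algebraic over $k$, of
degree at least $2$, so $X_\alpha$ is defined. We claim that $\Qb(C)$
is the field of moduli of $X_\alpha$ over $\Qb$.

Let $\sigma\in\Aut(\CC/\Qb)$ satisfy $X_\alpha^\sigma\cong X_\alpha$.
By Proposition~\ref{prop:bound}, $\lambda'=\sigma\lambda$ lies in
$\Sigma$, and $\sigma\alpha$ has degree at most $\nu$ over
$K_0(\alpha)$. Let $E$ be the normal closure of $\Qb(C)$ over
$\Qb(\lambda)$. Then $\sigma(E)$ is an $S_n$-extension of
$\Qb(\lambda')$ with the same branch points $\Delta$. By the choice of
$n$, both $\Gal(EK_0/K_0)$ and $\Gal(\sigma(E)K_0/K_0)$ contain $A_n$.

Suppose that $\lambda'\ne\lambda$. The group
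$\Gal(\sigma(E)EK_0/EK_0)$ is a normal subgroup of
$\Gal(\sigma(E)K_0/K_0)$, so it is trivial or contains $A_n$. In the
second case $\sigma\alpha$ has degree $n>\nu$ over
$EK_0\supset K_0(\alpha)$, which is impossible. So
$\sigma(E)\subset EK_0$. But at the point $q$ given by $(*)$ the
extension $\sigma(E)K_0/K_0$ is ramified, while $EK_0/K_0$ is not. This
contradiction shows that $\sigma\lambda=\lambda$.

Thus $\sigma\alpha$ is conjugate to $\alpha$ over $\Qb(\lambda)$. If
$\sigma\alpha\ne\alpha$, then it has degree $n-1>\nu$ over
$K_0(\alpha)$, because $A_n$ is doubly transitive. Hence
$\sigma\alpha=\alpha$, and the claim follows.

The threefold $X_\alpha$ is defined over $k(\alpha)\subset\Qb(C)$, so
it spreads out to a smooth proper family over a dense open subset
$U\subset C$. The points of $U(\CC)\setminus U(\Qb)$ are the
$\Qb$-embeddings of $\Qb(C)$ in $\CC$. Each of them extends to some
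$\sigma\in\Aut(\CC/\Qb)$, and the fiber over it is $X_\alpha^\sigma$.
So the claim gives (b).

Hodge symmetry holds for Moishezon manifolds, so
$h^1(X_\alpha,T_{X_\alpha})=h^{1,2}(X_\alpha)=1$. By (b) the
Kodaira--Spencer map does not vanish identically. After shrinking $U$
we obtain (a).
\end{proof}

\subsection{Applications}

\begin{cor}
The group $\Gal(\Qb/\QQ)$ acts faithfully on the set of isomorphism
classes of rigid Calabi--Yau threefolds over $\Qb$ that are birational
to $X(-1)$.
\end{cor}

\begin{proof}
An element $\sigma\ne1$ is non-trivial on some number field $K$. Apply
Theorem~\ref{thm:rigid} to $K$.
\end{proof}

\begin{cor}
Moduli curves of Calabi--Yau threefolds with $h^{1,2}=1$ can have any
geometric genus. Rigid Calabi--Yau threefolds can have arbitrarily many
non-isomorphic Galois conjugates, and need not be definable over any
solvable extension of $\QQ$.
\end{cor}

\begin{proof}
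The first statement follows from Theorem~\ref{thm:curves}. The second
follows from Theorem~\ref{thm:rigid}, since every field of definition
contains the field of moduli.
\end{proof}

Finally, the loss of projectivity cannot be avoided by this method. A
projective threefold obtained from $X$ by flops is the
$\operatorname{Proj}$ of the section ring of a line bundle on $X$.
Together with its birational map to $X$, it is therefore invariant
under $\Aut(\CC/k_0)$. By \eqref{eq:conj} and \eqref{eq:marked}, the
threefold $X_\alpha$ is not projective whenever $\alpha\notin k_0$.

\end{document}
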